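\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cs}{\C^{\times}}
\newcommand{\mc}{\mathcal}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\CM}{\mathsf{CM}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Counting resolutions of symplectic quotient singularities via periods}
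\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellamy expressed the number of $\Q$-factorial terminalizations of a symplectic quotient singularity $V/\Gamma$ through the cohomology of a hyperplane complement in the Calogero-Moser parameter space. We give a short proof, valid for every finite $\Gamma\subset \mathrm{Sp}(V)$. The main step is to determine the map that classifies the Calogero-Moser deformation. We show that it is finite by differentiating the defining relations of the symplectic reflection algebra. We then show that it lifts to a linear map by writing the symplectic form as a trace. The count uses neither completions of symplectic reflection algebras nor a reduction to Kleinian singularities.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give a short proof of Bellamy's formula \cite{Bel} for the number of minimal models of a symplectic quotient singularity. Throughout, $V$ is a complex symplectic vector space, $\Gamma\subset\mathrm{Sp}(V)$ is finite, and $X=V/\Gamma$. By a \textit{$\Q$-factorial terminalization} we mean a crepant projective birational morphism whose source is $\Q$-factorial and terminal. Those of $X$ are counted up to isomorphism over $X$. If $X$ has a projective symplectic resolution, they are exactly its projective symplectic resolutions.

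Let $\mc{S}=\{s\in\Gamma \mid \rk(1-s)=2\}$ be the set of symplectic reflections, and $\fc$ the space of conjugation invariant functions $\mc{S}\to\C$. Etingof and Ginzburg \cite{EG} constructed a flat Poisson deformation $\CM(\Gamma)\to\fc$ of $X$, the \textit{Calogero-Moser deformation}. Choose a $\Q$-factorial terminalization $\boldsymbol{\rho}$ of the total space $\CM(\Gamma)$, and let $\mc{D}$ be the set of $\bc\in\fc$ such that the induced map $\boldsymbol{\rho}_{\bc}$ of fibers is not an isomorphism. Let $W$ be the Namikawa Weyl group of $X$.

\begin{thm}[{\cite[Theorem 1.1]{Bel}}]\label{thm:count}
The set $\mc{D}$ is a finite union of hyperplanes, and $X$ has exactly
$$
\frac{1}{|W|}\dim_{\C}H^*(\fc\smallsetminus\mc{D};\C)
$$
$\Q$-factorial terminalizations.
\end{thm}

This number is evaluated in \cite{Bel} for wreath products and for two exceptional groups.

\subsection{The classifying map}

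Fix a $\Q$-factorial terminalization $\rho:Y\to X$. Put $\h=H^2(Y;\C)$ and let $q:\h\to\h/W$ be the quotient map. Namikawa's universal Poisson deformation $\mc{X}$ of $X$ has base $\h/W$, so $\CM(\Gamma)\simeq\alpha^*\mc{X}$ for a unique $\Cs$-equivariant morphism
$$
\alpha:\fc\longrightarrow\h/W .
$$
As in \cite{Bel}, the count follows quickly once $\alpha$ is known.

\begin{thm}\label{thm:main}
There is a linear isomorphism $\varpi:\fc\to\h$ such that $\alpha=q\circ\varpi$. Thus $\varpi$ identifies the Poisson deformations $\CM(\Gamma)$ and $q^*\mc{X}$.
\end{thm}

The group $W$ acts on $\fc$ through $\varpi$. The count does not require a formula for $\varpi$, but the method gives one. A \textit{minimal parabolic} subgroup is a stabilizer $\Gamma'=\Gamma_v$ whose fixed space has codimension two; it is a finite subgroup of $SL(2,\C)$. The fiber of $\rho$ over the image of $v$ is a union of curves $C_\tau$, labeled by the non-trivial irreducible representations $\tau$ of $\Gamma'$ through the McKay correspondence (see section \ref{sec:hilb}). We write $\chi_\tau$ for the character of $\tau$.

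\begin{thm}\label{thm:mckay}
One can take $\varpi$ to be the McKay isomorphism, which is characterized by
\begin{equation}\label{eq:mckay}
\langle\varpi(\bc),C_\tau\rangle=\frac{1}{|\Gamma'|}\sum_{s\in\Gamma'\smallsetminus\{1\}}\bc(s)\chi_\tau(s)\qquad\text{for all $\Gamma'$ and $\tau$.}
\end{equation}
\end{thm}

Together, Theorems \ref{thm:main} and \ref{thm:mckay} are \cite[Theorem 1.4]{Bel}, with (\ref{eq:mckay}) fixing the normalization of the McKay isomorphism.

Ginzburg and Kaledin \cite{GK} showed that $\alpha$ is surjective and generically \'etale when the general Calogero-Moser space is smooth, and conjectured that it is always finite. Bellamy determined $\alpha$ by reduction to $\dim V=2$. His proof describes $Y$, $\h$ and $W$ along the leaves of codimension two. It then localizes $\CM(\Gamma)$ at these leaves by Losev's theorem on completions of symplectic reflection algebras \cite{Lo1}, and localizes $\mc{X}$ by the analytic constructions in \cite{Na2}. The case $\dim V=2$ is settled using Slodowy slices and \cite{Lo2}. Losev later extended the result to quantizations \cite{Lo3}, and for wreath products the deformations can also be described by quiver varieties; see \cite{BC}. We know of no other proof for general $\Gamma$.

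Our proof of Theorem \ref{thm:main} replaces all these steps by two observations.
\begin{enumerate}
\item Suppose that $\CM(\Gamma)$ is trivial over the line $\{z\bc \mid z\in\C\}$. Then $\partial/\partial z$ lifts to a derivation of the symplectic reflection algebra. Applying it to the defining relations gives $\bc=0$. Hence $\alpha$ is finite.
\item The class of the symplectic form on $\CM_{\bc}(\Gamma)$ is a combination of Chern classes, with coefficients linear in $\bc$. Chern classes are integral, so this forces $\alpha$ to lift to a linear map.
\end{enumerate}
We share with \cite{Bel} the construction of $\CM(\Gamma)$, Namikawa's general theorems on conical symplectic varieties, and the final count of chambers. The only further input to Theorem \ref{thm:count} is Ito and Reid's count of crepant divisors, which we use to bound $\dim\h$.

Several of the devices we use are classical. In (1) we view a reflexive module on a quotient as the invariants of a reflexive module upstairs, as Herzog \cite{Her} and Auslander \cite{Aus} did for surfaces. The formula in (2) is of Duistermaat-Heckman type \cite{DH}, and the trace form behind it comes from the representation varieties of \cite{EG}. The proof of Theorem \ref{thm:mckay} deforms the $\Gamma$-Hilbert scheme through modules over the symplectic reflection algebra, an idea found in work of Gordon and Smith \cite{GS}. It also discards the leaves of codimension at least four, as in \cite{Na1,Bel}.

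\subsection{Outline}

Section \ref{sec:nam} recalls Namikawa's deformations. Theorem \ref{thm:main} is proved in section \ref{sec:CM}, and Theorem \ref{thm:count} in section \ref{sec:count}. Section \ref{sec:mckay} proves Theorem \ref{thm:mckay} and is not used elsewhere.

\begin{remark}
Cohomology with constant coefficients refers to the analytic topology. We often use that removing a closed subvariety of codimension at least two from a smooth variety does not change $H^2$. A subscript $\bc$, $t$ or $0$ on a family denotes its fiber.
\end{remark}

\section{Namikawa's deformations}\label{sec:nam}

\subsection{The base}

The group $\Gamma$ acts freely on an open set $V^\circ\subset V$ whose complement has codimension at least two, and $X_\reg=V^\circ/\Gamma$. The following lemma is well known.

\begin{lem}\label{lem:dim}
Restriction identifies $H^2(Y;\Q)$ with $H^2(Y_\reg;\Q)$, and $\dim\h\le\dim\fc$.
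\end{lem}

\begin{proof}
For a finite subgroup of $SL(V)$, the crepant exceptional divisors over the quotient are in bijection with the conjugacy classes of age one \cite[Theorem 1.4]{IR}. The eigenvalues of $g\in\Gamma$ come in inverse pairs, so its age is $\frac12\rk(1-g)$. Hence $\rho$ has $\dim\fc$ exceptional prime divisors. Now $\rho$ is an isomorphism over $X_\reg$, and $H^2(X_\reg;\Q)=H^2(V^\circ;\Q)^\Gamma=0$. By the Gysin sequence, the exceptional divisors span $H^2(Y_\reg;\Q)$. They are $\Q$-Cartier on $Y$, so restriction is surjective.

Both $X$ and $Y$ have rational singularities, and $Y$ is smooth in codimension two. Therefore $H^1(Y,\mc{O})$, $H^2(Y,\mc{O})$ and $H^1(Y_\reg,\mc{O})$ vanish in the analytic topology. By the exponential sequence, an integral class that vanishes on $Y_\reg$ comes from a line bundle that is trivial on $Y_\reg$. Since $Y$ is normal, this bundle is trivial. So restriction is injective.
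\end{proof}

\subsection{Universal deformations and periods}

We grade $\C[X]$ by polynomial degree, so that its bracket has degree $-2$. The next theorem is due to Namikawa \cite{Na1,Na2}; see \cite[\S2 and Remark 10]{Na3} for this formulation, and \cite[\S2.4]{Lo3} and \cite[Corollary 2.4]{Na4} for the graded part of (1).

\begin{thm}[Namikawa]\label{thm:nam}
There are a finite group $W\subset GL(H^2(Y;\Q))$, flat Poisson deformations $\mc{Y}\to\h$ of $Y$ and $\mc{X}\to\h/W$ of $X$, and a projective Poisson morphism $\Pi:\mc{Y}\to q^*\mc{X}$ over $\h$ with $\Pi_0=\rho$. They are $\Cs$-equivariant, with $\h^*$ in degree two, and have the following properties.
\begin{enumerate}
\item Every flat Poisson deformation of $X$ over a local Artinian base is the pull-back of $\mc{X}$ along a unique morphism. Every graded flat Poisson deformation over a positively graded base is the pull-back of $\mc{X}$ along a unique equivariant morphism.
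\item $\Pi_t$ is an isomorphism for all $t$ in a dense Zariski open set $\h^\circ\subset\h$.
\item The period map of $\mc{Y}$ is the identity of $\h$.
\end{enumerate}
\end{thm}

We spell out (3). The map $\mc{Y}\to\h$ is a submersion along $Y_\reg$. So cycles representing a basis of $H_2(Y_\reg;\Q)$ can be moved into $(\mc{Y}_t)_\reg$, for all $t$ in a small ball $\Delta$ about $0$. Evaluation on the moved cycles defines a linear map
$$
\mathrm{sp}_t:H^2((\mc{Y}_t)_\reg;\Q)\longrightarrow H^2(Y_\reg;\Q)=H^2(Y;\Q).
$$
If $\omega_t$ is the symplectic form on $(\mc{Y}_t)_\reg$, then (3) says that the complexification of $\mathrm{sp}_t$ satisfies
\begin{equation}\label{eq:period}
\mathrm{sp}_t\left(\tfrac{i}{2\pi}[\omega_t]\right)=t\qquad(t\in\Delta).
\end{equation}
The factor $\frac{i}{2\pi}$ is our normalization. It only rescales the identification of the base with $\h$.

\section{Calogero-Moser deformations}\label{sec:CM}

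\subsection{Symplectic reflection algebras}

Choose linear coordinates $x_j,y_j$ on $V$ in which the symplectic form is $\sum_j dx_j\wedge dy_j$ and $\{x_j,y_k\}=\delta_{jk}$. For $s\in\mc{S}$, let $\omega_s$ be the skew form on $V^*$ that equals $\{-,-\}$ on the plane $\mathrm{im}(1-s)$ and has radical $\ker(1-s)$. The symplectic reflection algebra $\bH$ is the quotient of $\C[\fc]\otimes(TV^*\rtimes\Gamma)$ by the relations
\begin{equation}\label{eq:rel}
[u,v]=\sum_{s\in\mc{S}}\bc(s)\,\omega_s(u,v)\,s\qquad(u,v\in V^*).
\end{equation}
It is graded, with $\Gamma$, $V^*$ and $\fc^*$ in degrees $0$, $1$ and $2$. The sum $\sum_j\omega_s(x_j,y_j)$ is half the trace of the projection onto $\mathrm{im}(1-s)$, so it equals $1$. Hence
\begin{equation}\label{eq:moment}
\sum_j[x_j,y_j]=\sum_{s\in\mc{S}}\bc(s)\,s .
\end{equation}

Let $e\in\C\Gamma$ be the averaging idempotent. We need only the basic facts from \cite[\S1]{EG}. The algebra $\bH$ is free over $\C[\fc]$, with fiber $\C[V]\rtimes\Gamma$ at $0$. The algebra $e\bH e$ is commutative, and carries a $\C[\fc]$-linear Poisson bracket of degree $-2$ deforming that of $\C[X]$. By definition $\CM(\Gamma)=\Spec e\bH e$, and Theorem \ref{thm:nam}(1) provides the map $\alpha$.

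Since the grading is non-negative, $e\bH e$ is a domain and $\mc{R}=\bH e$ is a finitely generated $e\bH e$-module: both statements hold modulo $\fc^*$. We regard $\mc{R}$ as a coherent sheaf on $\CM(\Gamma)$ with an action of $\bH$. It is flat over $\fc$ and restricts to $\C[V]$ on $X$.

\subsection{Finiteness}

We first prove the conjecture of Ginzburg and Kaledin.

\begin{prop}\label{prop:finite}
If $\alpha(\bc)=q(0)$, then $\bc=0$. Consequently, $\alpha$ is finite and surjective.
\end{prop}

\begin{proof}
Let $A$ be the graded $\C[z]$-algebra obtained from $\bH$ by base change along $z\mapsto z\bc$, where $\deg z=2$. Put $R=eAe$ and $M=Ae$. By equivariance, $\alpha(z\bc)=q(0)$ for all $z$. Therefore we may identify
$$
R=\C[V]^\Gamma[z]=S^\Gamma,\qquad\text{where } S=\C[V][z].
$$

\textit{Step 1: $A=\End_R(M)$, and $A$ and $M$ are maximal Cohen-Macaulay $R$-modules.} Consider the maps
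$$
\C[V]\rtimes\Gamma=A/zA\longrightarrow\End_R(M)/z\End_R(M)\longrightarrow\End_{\C[X]}(\C[V]).
$$
The second is injective, because $z$ is a non-zero divisor on $M$. The composite is bijective, because it is a map of reflexive $\C[X]$-modules that is bijective over $X_\reg$. So the first map is bijective. As $z$ is a non-zero divisor on $\End_R(M)$, the graded Nakayama lemma gives $A=\End_R(M)$. The graded modules $A$ and $M$ are maximal Cohen-Macaulay because their quotients by the non-zero divisor $z$ are.

\textit{Step 2: $\partial_z$ lifts to $M$.} By a lift we mean a $\C$-linear operator $\nabla$ such that $\nabla(fm)=f\nabla m+(\partial_zf)m$. Put $M^\vee=\Hom_R(M,R)$ and
$$
N=\Hom_R(M^\vee,S)=\Hom_S(S\otimes_RM^\vee,S).
$$
This is a $\Gamma$-equivariant reflexive $S$-module, and $N^\Gamma=M^{\vee\vee}=M$. Since $S$ is regular, $N$ is locally free outside a closed set of codimension at least three. Let $T\subset\Spec R$ be the complement of the image of that set.

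Over an affine open subset of $T$, the module $N$ is a summand of a free module over the corresponding localization of $S$. So $\partial_z$ lifts to $N$ there. Averaging over $\Gamma$ and restricting to invariants gives a local lift to $M$. The differences of these local lifts form a \v{C}ech $1$-cocycle on $T$ with values in $\End_R(M)=A$. By Step 1 and the bound on the codimension, $H^1(T,A)=0$ and $H^0(T,M)=M$. The local lifts can therefore be corrected so that they glue to a lift $\nabla:M\to M$.

\textit{Step 3.} The commutator $D=[\nabla,-]$ is a derivation of $\End_R(M)=A$, and $D(z)=1$. In $A$ we have $[u,v]=z\kappa$, where $\kappa=\sum_s\bc(s)\omega_s(u,v)s\in\C\Gamma$. Applying $D$ gives
$$
[Du,v]+[u,Dv]=\kappa+zD(\kappa).
$$
Every term except $\kappa$ lies in the ideal $A_{>0}$. Hence $\kappa=0$ for all $u,v\in V^*$, which means that $\bc=0$.

Thus the equivariant map $\alpha$ has finite fiber over the vertex, and it is finite by the graded Nakayama lemma. It is surjective because $\dim\h\le\dim\fc$.
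\end{proof}

\subsection{The symplectic form as a trace}

For each irreducible representation $\lambda$ of $\Gamma$, define a linear function on $\fc$ by
$$
\ell_\lambda(\bc)=\frac{1}{|\Gamma|}\sum_{s\in\mc{S}}\bc(s)\chi_\lambda(s).
$$
Let $B\to\fc$ be a smooth morphism, and let $\mc{P}$ be a vector bundle on $B$ with a homomorphism of $\C[\fc]$-algebras $\bH\to\End(\mc{P})$. Write $\mc{P}=\bigoplus_\lambda\lambda\otimes\mc{P}_\lambda$. In a $\Gamma$-equivariant local trivialization of $\mc{P}$, the elements $x_j,y_j$ act by matrices of functions, which we denote by the same letters. Let $d$ be the differential relative to $\fc$.

\begin{lem}\label{lem:trace}
The closed relative $2$-form $\Omega_{\mc{P}}=\frac{1}{|\Gamma|}\sum_j\tr(dx_j\wedge dy_j)$ does not depend on the trivialization. On each fiber $B_\bc$,
\begin{equation}\label{eq:DH}
\tfrac{i}{2\pi}[\Omega_{\mc{P}}]=\sum_\lambda\ell_\lambda(\bc)\,c_1(\mc{P}_\lambda).
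\end{equation}
\end{lem}

\begin{proof}
Locally $\Omega_{\mc{P}}=d\theta$, where $\theta=\frac{1}{|\Gamma|}\sum_j\tr(x_j\,dy_j)$. A change of trivialization $g=\bigoplus_\lambda1\otimes g_\lambda$ replaces $x_j$ by $g^{-1}x_jg$, and $dy_j$ by $g^{-1}(dy_j+[y_j,dg\,g^{-1}])g$. By (\ref{eq:moment}), it adds to $\theta$ the form
$$
\frac{1}{|\Gamma|}\tr\Big(\sum_j[x_j,y_j]\,dg\,g^{-1}\Big)=\sum_\lambda\ell_\lambda(\bc)\,d\log\det g_\lambda .
$$
This form is closed, so $\Omega_{\mc{P}}$ is well defined.

Choose a $C^\infty$ connection on each $\det\mc{P}_\lambda$. Its local connection form $a_\lambda$ changes by $d\log\det g_\lambda$, and $\frac{i}{2\pi}da_\lambda$ represents $c_1(\mc{P}_\lambda)$. Hence $\theta-\sum_\lambda\ell_\lambda(\bc)a_\lambda$ is a global $1$-form. Taking its differential gives (\ref{eq:DH}).
\end{proof}

Let $U\subset\CM(\Gamma)$ be the open set where the map to $\fc$ is smooth, the bracket is non-degenerate along the fibers, and $\mc{R}$ is locally free. It is $\Cs$-stable and carries a relative symplectic form $\omega$.

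\begin{lem}\label{lem:form}
For every $\bc$, the complement of $U_\bc$ in $\CM_\bc(\Gamma)$ has codimension at least two. Moreover, $\omega=\Omega_{\mc{R}}$ on $U$.
\end{lem}

\begin{proof}
Since $\CM(\Gamma)$ and $\mc{R}$ are flat over $\fc$, the three conditions can be checked on fibers. Thus $U_0=X_\reg$. The complement of $U$ is a closed cone, so by semicontinuity none of its fibers over $\fc$ has larger dimension than the fiber $X\smallsetminus X_\reg$ over $0$. This proves the first claim.

The pull-back of $\mc{R}|_{X_\reg}$ to $V^\circ$ is $\C\Gamma\otimes\mc{O}$. On it, $u\in V^*$ acts by the diagonal matrix whose entries are the $\Gamma$-translates of $u$. As $\Gamma$ preserves $\sum_jdx_j\wedge dy_j$, it follows that $\Omega_{\mc{R}}=\omega$ on $U_0$.

Both forms are homogeneous of degree two. Suppose that their difference is non-zero. Since $U$ is integral, the difference vanishes along $U_0$ to some finite order $k\ge1$. Its leading term is a non-zero element of degree two in
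$$
\Sym^k(\fc^*)\otimes H^0(X_\reg,\Omega^2)=\Sym^k(\fc^*)\otimes\big(\C[V]\otimes\wedge^2V^*\big)^\Gamma .
$$
This is impossible, because that space lies in degrees at least $2k+2$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

Let $\mc{L}$ be the set of linear maps $\fc\to\h$ of the form
$$
\bc\longmapsto\sum_\lambda\ell_\lambda(\bc)\,\eta_\lambda,\qquad\eta_\lambda\in H^2(Y;\Q).
$$
It is countable. The set $O=\alpha^{-1}(q(\Delta\cap\h^\circ))$ is open in the analytic topology, and it is non-empty by Proposition \ref{prop:finite}.

Let $\bc\in O$, and choose $t\in\Delta\cap\h^\circ$ with $\alpha(\bc)=q(t)$. There are Poisson isomorphisms
$$
\CM_\bc(\Gamma)\simeq\mc{X}_{q(t)}\simeq\mc{Y}_t .
$$
By Lemma \ref{lem:form}, they identify $H^2(U_\bc;\Q)$ with $H^2((\mc{Y}_t)_\reg;\Q)$, and $[\Omega_{\mc{R}}]$ with $[\omega_t]$. Applying $\mathrm{sp}_t$ to (\ref{eq:DH}) and using (\ref{eq:period}), we find
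$$
t=\sum_\lambda\ell_\lambda(\bc)\,\mathrm{sp}_t\big(c_1(\mc{R}_\lambda)\big).
$$
Hence $\alpha(\bc)=q(L(\bc))$ for some $L\in\mc{L}$.

So $O$ is covered by the countably many Zariski closed sets $\{\alpha=q\circ L\}$, $L\in\mc{L}$. By Baire's theorem, one of them is all of $\fc$. Let $\varpi$ be the corresponding $L$. It is injective by Proposition \ref{prop:finite}, and hence bijective by Lemma \ref{lem:dim}. \qed

\section{Counting resolutions}\label{sec:count}

The remaining step is the same as in \cite{Bel}. Let $\mc{D}'\subset\h$ be the set of $t$ for which $\Pi_t$ is not an isomorphism. Any two $\Q$-factorial terminalizations of $X$ are isomorphic in codimension one, so their ample cones can all be regarded as subsets of $H^2(Y;\R)$. The following is \cite[Main Theorem, Corollary 7, Remarks 9 and 10]{Na3}. Part (3) includes the result of \cite{BPW}, recalled there, that the movable cone is a fundamental domain for $W$.

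\begin{thm}[Namikawa]\label{thm:chambers}
\begin{enumerate}
\item $\Pi$ is a $\Q$-factorial terminalization of $q^*\mc{X}$, and every other one defines the same set $\mc{D}'$.
\item $\mc{D}'$ is a finite union of linear hyperplanes defined over $\Q$.
\item The map $(w,\rho')\mapsto w(\mathrm{Amp}(\rho'))$, where $w\in W$ and $\rho'$ is a $\Q$-factorial terminalization of $X$, is a bijection onto the set of connected components of $H^2(Y;\R)\smallsetminus\mc{D}'$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Theorem \ref{thm:main} and part (1), $\mc{D}=\varpi^{-1}(\mc{D}')$. By (2), this is a finite union of hyperplanes. If $X$ has $n$ $\Q$-factorial terminalizations, then by (3) the real arrangement $\mc{D}'$ has $n|W|$ chambers. By the theorems of Zaslavsky and Orlik-Solomon \cite[Theorems 2.68 and 5.90]{OT}, the number of chambers of a real arrangement is the total Betti number of its complexified complement. Therefore
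$$
n|W|=\dim_\C H^*(\h\smallsetminus\mc{D}';\C)=\dim_\C H^*(\fc\smallsetminus\mc{D};\C),
$$
as required.
\end{proof}

\section{The McKay correspondence}\label{sec:mckay}

It remains to identify the classes $\eta_\lambda$. We do this by applying Lemma \ref{lem:trace} to a deformation of the $\Gamma$-Hilbert scheme.

\subsection{Tautological bundles}\label{sec:hilb}

Let $X_1\subset X$ be the image of the set of vectors whose stabilizer is trivial or minimal parabolic, and put $Y_1=\rho^{-1}(X_1)$. The complement of $X_1$ has codimension at least four, and $X$ has rational singularities. Hence
\begin{equation}\label{eq:vanish}
H^0(Y_1,\mc{O})=\C[X],\qquad H^1(Y_1,\mc{O})=H^2(Y_1,\mc{O})=0 .
\end{equation}

Let $\Hilb^\Gamma(V)$ be the scheme of $\Gamma$-stable ideals $I\subset\C[V]$ with $\C[V]/I\simeq\C\Gamma$. It is projective over $X$, and carries a tautological bundle $P=\bigoplus_\lambda\lambda\otimes P_\lambda$ with fibers $\C[V]/I$. When $\dim V=2$, it is the minimal resolution of $X$; see \cite{IN} and \cite[\S8]{BKR}. In that case the McKay correspondence \cite{GSV} labels the exceptional curves $C_\tau$ so that $\deg P_\sigma|_{C_\tau}=\delta_{\sigma\tau}$.

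In general, let $\Gamma'=\Gamma_v$ be minimal parabolic, and write $V=V^{\Gamma'}\oplus V'$. \'Etale locally near the image of $v$ in $X$, induction from $\Gamma'$ to $\Gamma$ identifies $\Hilb^\Gamma(V)$ with
$$
\Hilb^{\Gamma'}(V)=V^{\Gamma'}\times\Hilb^{\Gamma'}(V'),
$$
and identifies $P$ with the induced tautological bundle. So over $X_1$, the Hilbert scheme is a crepant resolution in which the deformations of every contracted curve sweep out a divisor. It therefore has no flops. Any two $\Q$-factorial terminalizations of $X_1$ are connected by flops \cite[Corollary 1.1.3]{BCHM}, so this resolution is $Y_1$. This defines the curves $C_\tau\subset Y_1$, and shows that
\begin{equation}\label{eq:degree}
\deg P_\lambda|_{C_\tau}=\dim\Hom_\Gamma(\lambda,\Ind_{\Gamma'}^\Gamma\tau).
\end{equation}

The divisor that \cite{IR} attaches to $s\in\mc{S}$ dominates the image of $V^s$ in $X$, so it meets $Y_1$. Thus $Y\smallsetminus Y_1$ has codimension at least two, and $H^2(Y_1;\C)=\h$ by Lemma \ref{lem:dim}. We now define $\varpi:\fc\to\h$ by
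$$
\varpi(\bc)=\sum_\lambda\ell_\lambda(\bc)\,c_1(P_\lambda).
$$
By (\ref{eq:degree}), $\langle\varpi(\bc),C_\tau\rangle=\frac{1}{|\Gamma|}\sum_s\bc(s)\chi_{\Ind\tau}(s)$. Frobenius reciprocity turns this into (\ref{eq:mckay}).

Suppose that the right-hand side of (\ref{eq:mckay}) vanishes for all $\Gamma'$ and $\tau$. Then $\bc$, extended by $\bc(1)=0$, is constant on each $\Gamma'$. Every symplectic reflection lies in some $\Gamma'$, so $\bc=0$. By Lemma \ref{lem:dim}, it follows that $\varpi$ is an isomorphism and that the curves $C_\tau$ span $\h^*$. In particular, (\ref{eq:mckay}) characterizes $\varpi$.

\subsection{The proof of Theorem \ref{thm:mckay}}

We must show that $\alpha=q\circ\varpi$. Let $\mc{B}$ be the closure of $U$ in the Grassmannian of locally free quotients of $\mc{R}$ of rank $|\Gamma|$. The universal quotient $\mc{P}$ on $\mc{B}$ is the pull-back of $\mc{R}$ modulo torsion. So $\bH$ acts on $\mc{P}$, and its fibers are isomorphic to $\C\Gamma$ as $\Gamma$-modules.

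It follows that the scheme-theoretic fiber $\mc{B}_0$ is a closed subscheme of $\Hilb^\Gamma(V)$, on which $\mc{P}$ restricts to $P$. It contains $X_\reg$, so over $X_1$ it equals $Y_1$. Since $Y_1$ is smooth of dimension $\dim\mc{B}-\dim\fc$, the map $\mc{B}\to\fc$ is smooth along $Y_1$.

By Lemma \ref{lem:form}, the form $\Omega_{\mc{P}}$ agrees with $\omega$ on $U$. Hence it restricts to the symplectic form of $Y_1$. It makes a neighborhood of $Y_1$ in $\mc{B}$ into a symplectic deformation of $Y_1$, with a Poisson map to $\CM(\Gamma)$. By Lemma \ref{lem:trace}, the period map of this deformation is $\varpi$. By (\ref{eq:period}), the deformation of $Y_1$ given by $\varpi^*\mc{Y}$ has the same period map.

For a smooth symplectic variety with $H^1(\mc{O})=H^2(\mc{O})=0$, a symplectic deformation over a local Artinian base is determined up to isomorphism by its period map \cite[Theorem 3.6]{KV}; see also \cite[\S2.2]{Lo3}. By (\ref{eq:vanish}), our two deformations of $Y_1$ are therefore isomorphic over every infinitesimal neighborhood $Z$ of $0$ in $\fc$.

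Their Poisson algebras of global functions are those of $\CM(\Gamma)|_Z$ and $(q\circ\varpi)^*\mc{X}|_Z$. Indeed, pull-back of functions is bijective for $Z=\{0\}$ by (\ref{eq:vanish}), and the general case follows from flatness by induction on the length of $Z$. The uniqueness in Theorem \ref{thm:nam}(1) now gives $\alpha|_Z=(q\circ\varpi)|_Z$ for every $Z$. Hence $\alpha=q\circ\varpi$. \qed

\end{document}
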